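# Bernoulli variables, exclusion processes and free probability: a short proof by random permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Bernard, Biane and Hruza expressed the large deviation function of the open symmetric simple exclusion process in terms of free cumulants. Their derivation goes through the quantum exclusion process and a graph expansion. We give a short classical proof. The steady state is read off the ranks of independent uniform variables. Free cumulants then come from sampling without replacement, and the free energy in an arbitrary continuous field comes from one change of measure. We also derive their variational formula for general correlated Bernoulli variables from an exact recursion, without summing over graphs.

## 1. Introduction and Summary

The symmetric simple exclusion process (SSEP) between two reservoirs is one of the few non-equilibrium systems whose stationary fluctuations are known exactly. Each site $i=1,\dots,N$ carries an occupation number $\tau_i\in\{0,1\}$, and neighbouring sites exchange their contents at rate one. Site $1$ is emptied at rate $1/\alpha$ and site $N$ is filled at rate $1/\beta$, with $\alpha,\beta>0$ fixed. The reservoir densities are thus $0$ and $1$; other values reduce to this case (Section 4.5). We always consider the steady state.

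The large deviation function of the density was found by Derrida, Lebowitz and Speer [DLS]. Bauer, Bernard, Biane and Hruza [BBBH] discovered that it is governed by free cumulants; see also the review [BB]. This note proves their result directly.

Write $K_k$ for classical cumulants, and $R_k$ for the free cumulants of bounded functions on $[0,1]$ with Lebesgue measure. Put $R_k(f):=R_k(f,\dots,f)$ and $\mathbb I_x:=\mathbf 1_{[0,x]}$. Let $h,q$ be continuous real functions on $[0,1]$, and let $g$ belong to the set $\mathcal G$ of continuous maps $[0,1]\to[0,1]$. No boundary condition or monotonicity is imposed on $g$. Set
$$e:=\exp(h)-1,\qquad Q(y):=\int_0^1 q(x)\,\mathbb I_x(y)\,dx=\int_y^1q ,$$
$$F_0[q]:=\sup_{z:\ z+Q>0}\Big\{\int\log(z+Q)-z+1\Big\},\qquad \Phi_h[g,q]:=\int\big[\log(1+eg)-qg\big]+F_0[q].\tag{1}$$
By concavity, a root of $\int(z+Q)^{-1}=1$ attains the supremum, so $F_0$ agrees with the functional of [BBBH]. The critical point equations of $\Phi_h$ are
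$$q=\frac{e}{1+eg},\qquad g(x)=\int_0^x\frac{dy}{z+Q(y)},\qquad g(1)=1,\qquad z+Q>0.\tag{2}$$

**Theorem 1.**

**(a)** *For each $k$, uniformly over distinct sites,*
$$N^{k-1}K_k(\tau_{i_1},\dots,\tau_{i_k})=\psi_k\big(\tfrac{i_1}N,\dots,\tfrac{i_k}N\big)+O\big(\tfrac1N\big),\qquad \psi_k(x):=\frac{(-1)^{k-1}}k\sum_{\pi\in S_k}R_k(\mathbb I_{x_{\pi(1)}},\dots,\mathbb I_{x_{\pi(k)}}).$$
*The functional $F_0$ generates these non-coincident cumulants: for every $q$ and small $v>0$,*
$$\sum_{k\ge1}\frac{v^k}{k!}\int\psi_k\,q^{\otimes k}=\sum_{k\ge1}\frac{(-1)^{k-1}}k\,v^kR_k(Q)=F_0[vq].\tag{3}$$

**(b)** *For every $h$, the system (2) has a unique solution $(g_h,q_h,z_h)$, and*
$$F[h]:=\lim_{N\to\infty}\frac1N\log\mathbb E\exp\sum_ih\big(\tfrac iN\big)\tau_i=\Phi_h[g_h,q_h]=\min_g\,\sup_q\,\Phi_h[g,q].$$

**(c)** *The profile $x\mapsto\tau_{\lceil Nx\rceil}$ satisfies a large deviation principle at speed $N$, for the weak topology on measurable functions $0\le\rho\le1$. The rate function is*
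$$I[\rho]=\sup_g\,\inf_q\Big\{\int\Big[\rho\log\frac\rho g+(1-\rho)\log\frac{1-\rho}{1-g}+qg\Big]-F_0[q]\Big\},$$
*the supremum being over those $g\in\mathcal G$ for which the integral is finite.*

In [BBBH] the extrema are denoted by "max" and computed from the critical point equations. The theorem specifies their type. A joint supremum of $\Phi_h$ would be infinite, as one sees by taking $g=0$ and $q$ a large constant.

The same paper shows that the form of $\Phi_h$ is common to all Bernoulli variables whose cumulants scale as in (a). We do not need this for Theorem 1, but it also has a short proof.

**Theorem 2.** *For each $N$, let $b_1,\dots,b_N$ be Bernoulli variables attached to points $s_1,\dots,s_N$ of a compact space $\Sigma$, with $\frac1N\sum\delta_{s_i}\to ds$ weakly. Suppose there are continuous symmetric functions $\psi_k$ such that, uniformly over distinct indices,*
$$N^{k-1}K_k(b_{i_1},\dots,b_{i_k})-\psi_k(s_{i_1},\dots,s_{i_k})\to0 .$$
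*Let $e$ be continuous on $\Sigma$, and put $\Psi[q]:=\sum_{k\ge1}\frac1{k!}\int\psi_k\,q^{\otimes k}$. Then, at every order in $t$,*
$$\frac1N\log\mathbb E\prod_i\big(1+te(s_i)b_i\big)\longrightarrow\int\big[\log(1+teg)-qg\big]ds+\Psi[q],\tag{4}$$
*where $(g,q)$ is the unique power series solution of the critical point equations*
$$q=\frac{te}{1+teg},\qquad g(s)=\sum_{k\ge0}\frac1{k!}\int\psi_{k+1}(s,\cdot)\,q^{\otimes k}.\tag{5}$$

Convergence order by order is what the tree expansion of [BBBH] gives, and the hypothesis allows no more. Indeed, mixing in the configuration $(1,\dots,1)$ with weight $\exp(-\sqrt N)$ changes no $\psi_k$, but makes the free energy equal to $\int h$ for all $h\ge0$.

The derivation in [BBBH] combines the quantum SSEP [BJ], the identification of its loop cumulants with free cumulants [Bi, HB], and an expansion over bipartite graphs. To go beyond power series, the result is matched with the formula of [DLS]. That formula rests on an asymptotic analysis of matrix products, or on dynamical large deviations [BDGJL].

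None of these results is used below. From the literature we take three textbook facts: the relation between the Cauchy transform and free cumulants, Schauder's fixed point theorem, and the Gärtner–Ellis theorem. The main point is that the steady state is a function of the ranks of a uniform sample, and ranks are independent of order statistics. We may therefore condition the order statistics to be nearly equidistant, after which almost all the $\tau_i$ coincide with indicators that each involve a single sample point.

Several ingredients have earlier sources, although we prove what we need.

- The recursion of Section 2 is of Kirkwood–Salsburg type, as for polymer gases [GK].
- The weights of Section 3 realize the matrix ansatz [DEHP], and the resulting moment formula is known; see [AFG].
- The link between the steady state and excedances of permutations is due to Corteel and Williams [CW]. Féray [Fé] used it to study cumulants and Gaussian fluctuations.
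- Lemma 7 is, in probabilistic language, the convergence of finite free cumulants [Ma, AP].
- The closest precedent for Proposition 9 is Mukherjee's [Mu]. He computes partition functions of permutations by doubly stochastic rescaling, for continuous kernels, from a large deviation principle for permutations. Order statistics also give the large deviations of the open harmonic process [CFFGR].

Section 2 proves Theorem 2 and is independent of the rest. Section 3 describes the steady state, and Section 4 proves Theorem 1.

## 2. Bernoulli Partition Functions and Removal of a Site

We show that (5) is the limit of two identities which are exact at finite $N$.

### 2.1 An exact recursion

Put $e_i:=te(s_i)$. For a set $I$ of indices, write $e_I$ and $b_I$ for the products over $I$, and $K_I$ for the joint cumulant of $(b_i)_{i\in I}$. For $i\notin A$ and $B=A\cup\{i\}$, define the power series
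$$Z_A:=\mathbb E\prod_{j\notin A}(1+e_jb_j),\qquad g_{i,A}:=\frac1{Z_B}\,\mathbb E\Big[b_i\prod_{j\notin B}(1+e_jb_j)\Big],\qquad q_{i,A}:=e_i\frac{Z_B}{Z_A}.$$
Then $Z_A=Z_B(1+e_ig_{i,A})$. Isolating the block of $i$ in the moment–cumulant formula gives $\mathbb E[b_ib_J]=\sum_{I\subset J}K_{I\cup\{i\}}\mathbb E[b_{J\setminus I}]$ for $i\notin J$, and hence
$$g_{i,A}=\sum_{I\cap B=\emptyset}K_{I\cup\{i\}}\,e_I\,\frac{Z_{B\cup I}}{Z_B}.$$
Writing the last ratio as a telescoping product, we obtain
$$q_{i,A}=\frac{e_i}{1+e_ig_{i,A}},\qquad g_{i,A}=\sum_{k\ge0}\frac1{k!}\sum_{\substack{j_1,\dots,j_k\notin B\\ \text{distinct}}}K_{\{i,j_1,\dots,j_k\}}\prod_{l=1}^kq_{j_l,\,B\cup\{j_1,\dots,j_{l-1}\}}.\tag{6}$$

### 2.2 The large $N$ limit

*Proof of Theorem 2.* In both (5) and (6), $q$ has no constant term. The first equation gives the coefficient of $t^d$ in $q$ from those of $g$ of degree less than $d$. The second gives the coefficient of $t^d$ in $g$ from those of $q$ of degree at most $d$, and involves only $k\le d$. In particular (5) has a unique solution, and its coefficients are continuous.

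We claim that the coefficients of $t^d$ in $q_{i,A}-q(s_i)$ and $g_{i,A}-g(s_i)$ tend to zero, uniformly in $i$ and in sets $A$ of any bounded size. Proceed by induction on $d$. For $q$, the claim follows from the first equation. In the second equation, the $k$-th term is then a Riemann sum for the $k$-th term of (5), up to $o(1)$: the excluded indices account for $O(N^{k-1})$ terms of size $O(N^{-k})$. These sums converge uniformly in $s_i$ because $\psi_{k+1}$ is continuous on a compact space. This proves the claim.

Consequently, at every order,
$$\frac1N\,t\partial_t\log Z_\emptyset=\frac1N\sum_iq_{i,\emptyset}\,g_{i,\emptyset}\longrightarrow\int qg .$$
The right side of (4) is stationary in $(g,q)$, so its image under $t\partial_t$ is $\int teg/(1+teg)=\int qg$. Both sides of (4) vanish at $t=0$. ∎

*Remark.* We have not used the finite $N$ graph expansion of [BBBH]. It is a Mayer expansion, and can be recovered as follows, essentially by their second argument. The moment–cumulant formula writes $Z=Z_\emptyset$ as the sum of $\prod K_Ie_I$ over families of disjoint non-empty sets. Hence, for integers $r\ge1$,
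$$Z^r=\sum_{m\ge0}\frac1{m!}\sum_{I_1,\dots,I_m\neq\emptyset}\chi(r)\prod_lK_{I_l}e_{I_l},$$
where $\chi$ is the chromatic polynomial of the intersection graph of $I_1,\dots,I_m$. At each order both sides are polynomials in $r$. Their linear terms give the expansion of $\log Z$, with $\chi'(0)$ in place of $\chi(r)$. Summing instead over bipartite incidence graphs $H$ and their labellings by distinct sites replaces $1/m!$ by $1/|\mathrm{Aut}\,H|$.

## 3. Classical SSEP and Random Permutations

We construct the steady state, identify it for $\alpha=\beta=1$, and show that this case determines the free energy.

### 3.1 The steady state

**Lemma 3.** *Let $C_N:=\prod_{m=0}^{N-1}(\alpha+\beta+m)$. The stationary probability of $\tau$ is $w(\tau)/C_N$, where $w(\tau)$ is a polynomial in $\alpha,\beta$ with non-negative coefficients. For $i_1<\dots<i_k$,*
$$\mathbb E[\tau_{i_1}\cdots\tau_{i_k}]=\prod_{j=1}^k\frac{\alpha+i_j-j}{\alpha+\beta+N-j}.\tag{7}$$

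*Proof.* Consider words in two letters $\mathtt 1$ and $*$. A letter with $m$ stars to its left has weight $\alpha+m$ if it is $\mathtt 1$, and $\alpha+\beta+m$ if it is a star. Let $w$ be the product of the weights. Extend $w$ linearly and put $\mathtt 0:=*-\mathtt 1$. Since $\mathtt{01}-\mathtt{10}={*}\mathtt 1-\mathtt 1{*}$, the definition gives, for all words $u,v$,
$$w(\mathtt 1v)=\alpha w(v),\qquad w(u\mathtt 0)=\beta w(u),\qquad w(u\mathtt{01}v)-w(u\mathtt{10}v)=w(u{*}v)=w(u\mathtt 0v)+w(u\mathtt 1v).$$
Read a configuration $\tau$ as a word in $\mathtt 0,\mathtt 1$. Repeated use of the third rule reduces $w(\tau)$ to a sum of terms $w(\mathtt 1^r\mathtt 0^s)=\alpha^r\beta^s$, so its coefficients are non-negative.

Let $d_i$ be $2\tau_i-1$ times the weight of $\tau$ with its $i$-th letter deleted. By the three rules, the net flow of weight into $\tau$ is $-d_1$ from the left reservoir, $d_N$ from the right reservoir, and $d_i-d_{i+1}$ from the bond $(i,i+1)$. These add up to zero, so $w$ is stationary. The chain is irreducible, and the total mass is $w(*^N)=C_N$.

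Finally, the word with $\mathtt 1$ at $i_1,\dots,i_k$ and stars elsewhere has weight $C_{N-k}\prod_j(\alpha+i_j-j)$. This gives (7). ∎

**Corollary 4.** *Let $\alpha=\beta=1$, and let $\sigma$ be a uniform permutation of $\{1,\dots,n\}$, where $n=N+1$. Then $(\tau_i)_{i\le N}$ has the law of $(\mathbf 1_{\sigma(i)\le i})_{i\le N}$.*

*Proof.* Reveal $\sigma(i_1),\dots,\sigma(i_k)$ in turn. The probability that $\sigma(i_j)\le i_j$ for all $j$ is $\prod_j(i_j-j+1)/(n-j+1)$, which is (7). These moments determine the law. ∎

### 3.2 Changing the boundary rates

A convex function on $\mathbb R^d$ which is bounded above is constant. We shall use the asymptotic form of this fact twice.

**Lemma 5.** *Let $\phi_N$ be convex functions on $\mathbb R^d$. Suppose that $\limsup_N[\phi_N(t)-\phi_N(0)]\le C$ for every $t$, with $C$ independent of $t$. Then $\phi_N(t)-\phi_N(0)\to0$ for every $t$.*

*Proof.* For $M\ge1$, convexity gives
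$$-\frac{\phi_N(-Mt)-\phi_N(0)}M\le\phi_N(t)-\phi_N(0)\le\frac{\phi_N(Mt)-\phi_N(0)}M .$$
Let $N\to\infty$, then $M\to\infty$. ∎

**Corollary 6.** *The existence and the value of the limit $F[h]$ do not depend on $\alpha,\beta$.*

*Proof.* By Lemma 3, the quantity
$$\frac1N\log\Big(\frac1{N!}\sum_\tau w(\tau)\exp\sum_ih\big(\tfrac iN\big)\tau_i\Big)=\frac1N\log\mathbb E\exp\sum_ih\big(\tfrac iN\big)\tau_i+\frac1N\log\frac{C_N}{N!}$$
is a convex function of $(\log\alpha,\log\beta)\in\mathbb R^2$. On the right, the first term is bounded by $\|h\|_\infty$ in absolute value and the second tends to zero. Apply Lemma 5. ∎

## 4. Classical SSEP, Free Cumulants and Large Deviations

### 4.1 Free cumulants from sampling without replacement

For a bounded function $f$, let $G(z):=\int(z+f)^{-1}$ be the Cauchy transform of $-f$. The standard relation between $G$ and the free cumulants [NS, Lecture 12] reads
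$$1=zG+\sum_{k\ge1}(-1)^{k-1}R_k(f)\,G^k .\tag{8}$$
It holds for series in $1/z$, and the series converge for large $|z|$.

Let $\xi_j:=\sigma(j)/n$, with $\sigma$ uniform in $S_n$. These variables are exchangeable.

**Lemma 7.** *For every step function $f$,*
$$n^{k-1}K_k\big(f(\xi_1),\dots,f(\xi_k)\big)\longrightarrow(-1)^{k-1}(k-1)!\,R_k(f).$$

*Proof.* Denote this cumulant by $\kappa_k$, and let $M(t):=\sum_{k=0}^n\mathbb E[f(\xi_1)\cdots f(\xi_k)]\,t^k/k!$. By exchangeability, $\log M(t)=\sum_{k=1}^n\kappa_kt^k/k!+O(t^{n+1})$, and
$$P(z):=\prod_{j=1}^n\big(z+f(j/n)\big)=\mathbb E\prod_{j=1}^n\big(z+f(\xi_j)\big)=M(\partial_z)\,z^n .$$
Apply the operator identity $M(\partial_z)\,z=z\,M(\partial_z)+M'(\partial_z)$ to $nz^{n-1}$, and write $M'=(\log M)'M$. This gives
$$nP=zP'+\sum_{k=1}^n\frac{\kappa_k}{(k-1)!}P^{(k)} .$$
After division by $nP$, it becomes
$$1=zG_1+\sum_{k=1}^nc_kG_k,\qquad G_k:=\frac{P^{(k)}}{n^kP},\qquad c_k:=\frac{n^{k-1}\kappa_k}{(k-1)!}.\tag{9}$$

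Coefficientwise in $1/z$, the series $G_1=\frac1n\sum_j(z+f(j/n))^{-1}$ tends to $G$. Since $G_{k+1}=G_1G_k+G_k'/n$, also $G_k\to G^k$. The series $G_k$ starts at $z^{-k}$, with a coefficient tending to $1$. Thus (9) is a triangular linear system for the $c_k$ which converges to the triangular system (8). Hence $c_k\to(-1)^{k-1}R_k(f)$. ∎

*Proof of Theorem 1(a).* Let $i_1<\dots<i_k$. Put $\varepsilon:=1/(N+\alpha+\beta-1)$ and $x_j:=(i_j+\alpha-1)\varepsilon\in(0,1)$. Formula (7) becomes
$$\mathbb E[\tau_{i_1}\cdots\tau_{i_k}]=\prod_j\frac{x_j-(j-1)\varepsilon}{1-(j-1)\varepsilon},$$
and likewise for every subfamily. So $K_k(\tau_{i_1},\dots,\tau_{i_k})=\Gamma(x,\varepsilon)$, where $\Gamma$ is a polynomial in $x$ with coefficients analytic at $\varepsilon=0$. The function $\Gamma$ does not depend on $N,\alpha,\beta$.

To identify it, take $\alpha=\beta=1$ and fix rational $0<x_1<\dots<x_k<1$. Let $n$ run through the multiples of a common denominator. By Corollary 4 and exchangeability,
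$$\Gamma(x,1/n)=K_k\big(\mathbb I_{x_1}(\xi_1),\dots,\mathbb I_{x_k}(\xi_k)\big).$$
The form $K_k(f_1(\xi_1),\dots,f_k(\xi_k))$ is symmetric and multilinear in $f_1,\dots,f_k$. Polarizing Lemma 7 therefore gives $n^{k-1}\Gamma(x,1/n)\to\psi_k(x)$.

Thus the Taylor coefficients of $\Gamma(x,\cdot)$ vanish below order $k-1$, and the next one is $\psi_k(x)$. The function $\psi_k$ is Lipschitz, being a polynomial in minima of the $x_j$. By continuity, these identities hold on the whole simplex $0\le x_1\le\dots\le x_k\le1$. On it we get $\Gamma=\varepsilon^{k-1}(\psi_k+O(\varepsilon))$ uniformly. Since $x_j=i_j/N+O(1/N)$ and $N\varepsilon=1+O(1/N)$, the first assertion follows.

The first equality in (3) is multilinearity. For the second we argue as in [BBBH]. Take $f=Q$ in (8), and for small $v>0$ let $z=z(v)$ be the large root of $G(z)=v$. Then
$$F_0[vq]=\int\log(vz+vQ)-vz+1 .$$
This tends to $0$ with $v$, because $vz\to1$. Its derivative in $v$ is $1/v-z$, which equals $\sum_k(-1)^{k-1}R_k(Q)v^{k-1}$ by (8). Integrating gives (3). ∎

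### 4.2 The free energy from a change of measure

Fix $h$. For $g\in\mathcal G$, put $q^g:=e/(1+eg)$ and $z^g:=1-\int q^gg=\int(1+eg)^{-1}$. Define
$$\omega_g(y):=z^g+\int_y^1q^g=\int_0^1\frac{1+e(x)\mathbf 1_{y\le x}}{1+e(x)g(x)}\,dx .$$
In the last integrand, numerator and denominator lie between $\exp(-\|h\|_\infty)$ and $\exp\|h\|_\infty$. Hence $\omega_g$ is bounded above and away from zero, uniformly in $g$.

If $g$ is $C^1$ with $g(0)=0$ and $g(1)=1$, integration by parts gives, for any $q$ and $z$,
$$\int(z+Q)\,g'=z+\int qg .\tag{10}$$
In particular, a solution of (2) has $z=z^g$. So (2) amounts to $q=q^g$, $z=z^g$ and
$$g(0)=0,\qquad g(1)=1,\qquad g'\omega_g=1.\tag{11}$$

**Lemma 8.** *Equation (11) has a solution. For any solution, the positive kernel*
$$p(x,y):=\frac{\big(1+e(x)\mathbf 1_{y\le x}\big)\,g'(y)}{1+e(x)g(x)}$$
*is a probability density in each of its variables.*

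*Proof.* Let $Tg(x):=\int_0^x\omega_g^{-1}\big/\int_0^1\omega_g^{-1}$. The map $T$ is continuous from the closed convex set $\mathcal G\subset C[0,1]$ to itself. Its image is uniformly Lipschitz, hence relatively compact. By Schauder's theorem, $T$ has a fixed point $g$. Then $g'\omega_g$ is constant, and by (10) the constant is $z^g+\int q^gg=1$.

For the kernel, $\int p(x,y)\,dy=1$ follows from the boundary values of $g$, and $\int p(x,y)\,dx=g'(y)\omega_g(y)=1$. ∎

**Proposition 9.** *For any solution $g$ of (11), the limit $F[h]$ exists and equals*
$$J[g]:=\int\big[\log(1+eg)-\log g'\big].$$

*Proof.* By Corollary 6 we may take $\alpha=\beta=1$. Let $n=N+1$ and $x_i=i/n$. Consider independent variables $U_1,\dots,U_n$ under two laws. Under $\mathbb P$ they are uniform on $[0,1]$, and under $\tilde{\mathbb P}$ the variable $U_i$ has density $p(x_i,\cdot)$. Let $L$ be their empirical distribution function, so that $\sigma(i):=nL(U_i)$ is the rank of $U_i$. Under $\mathbb P$, the permutation $\sigma$ is uniform and independent of $L$. Put
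$$X:=\sum_ih(x_i)\mathbf 1_{\sigma(i)\le i},\qquad Y:=\sum_ih(x_i)\mathbf 1_{U_i\le x_i}.$$
By Corollary 4 and the uniform continuity of $h$, it suffices to show that $\frac1n\log\mathbb E\exp X\to J[g]$.

*An event typical for both laws.* Under either law, $L(y)$ has variance at most $1/n$ and mean tending to $y$. Indeed, under $\tilde{\mathbb P}$ the mean is a Riemann sum for $\int_0^1dx\int_0^yp(x,u)\,du=y$. As $L$ is monotone, $\sup_y|L(y)-y|\to0$ in probability. So there are $\varepsilon_n\to0$ such that
$$\mathcal E:=\{\sup\nolimits_y|L(y)-y|\le\varepsilon_n\}$$
has probability tending to $1$ under both laws. On $\mathcal E$ we have $|U_i-\sigma(i)/n|\le\varepsilon_n$ for all $i$.

*The change of measure.* Since $\sigma$ is a permutation and $\log g'$ is continuous, $\sum_i\log g'(U_i)=n\int\log g'+o(n)$ uniformly on $\mathcal E$. Hence, uniformly on $\mathcal E$,
$$\frac{d\tilde{\mathbb P}}{d\mathbb P}=\prod_ip(x_i,U_i)=\exp\big(Y-nJ[g]+o(n)\big).$$
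Integrating over $\mathcal E$ gives $\frac1n\log\mathbb E[\exp Y\mid\mathcal E]\to J[g]$.

*From $Y$ to $X$.* On $\mathcal E$, the $i$-th terms of $X$ and $Y$ agree unless $|U_i-x_i|\le\varepsilon_n$. Let $D$ be the number of such indices, so that $|X-Y|\le\|h\|_\infty D$ on $\mathcal E$. By independence, for every fixed $c>0$,
$$\mathbb E\exp(cD)\le(1+2\varepsilon_n\exp c)^n=\exp o(n).$$
The convex functions
$$\phi_n(t):=\frac1n\log\mathbb E\big[\exp\big(X+t(Y-X)\big)\,\big|\,\mathcal E\big]$$
therefore satisfy the hypothesis of Lemma 5 with $C=2\|h\|_\infty$. We have shown that $\phi_n(1)\to J[g]$, so $\phi_n(0)\to J[g]$. Finally, $X$ is independent of $\mathcal E$, so $\phi_n(0)=\frac1n\log\mathbb E\exp X$. ∎

### 4.3 The variational principle

*Proof of Theorem 1(b).* Let $g$ solve (11). For any $q$ and $z$ with $z+Q>0$, the inequality $\log u\le u-1$ and (10) give
$$\int\log\big((z+Q)g'\big)\le z+\int qg-1,$$
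with equality for $(q,z)=(q^g,z^g)$. By (1), this says that
$$\sup_q\Phi_h[g,q]=\Phi_h[g,q^g]=J[g].$$

Now let $\gamma\in\mathcal G$ be arbitrary, and put $r:=(1+eg)/(1+e\gamma)$. Then $g'(y)\omega_\gamma(y)=\int p(x,y)r(x)\,dx$. Lemma 8 and Jensen's inequality yield
$$\int\log(g'\omega_\gamma)\ge\iint p(x,y)\log r(x)\,dx\,dy=\int\log r.\tag{12}$$
Choosing $z=z^\gamma$ in (1), we deduce that
$$\Phi_h[\gamma,q^\gamma]\ge\int\big[\log(1+e\gamma)+\log\omega_\gamma\big]\ge J[g].\tag{13}$$
Thus $\min_\gamma\sup_q\Phi_h[\gamma,q]=J[g]$, which is $F[h]$ by Proposition 9.

If $\gamma$ also solves (11), the middle term of (13) is $J[\gamma]=F[h]$. Then (12) is an equality, so $r$ is constant because $p>0$. Hence $g'/\gamma'=g'\omega_\gamma$ is constant, and the boundary values force $\gamma=g$. ∎

### 4.4 The rate function

We use the following form of the Gärtner–Ellis theorem [DZ, Corollary 4.6.14]. Let $(\mu_N)$ be exponentially tight probability measures on a locally convex Hausdorff space. Suppose that $\lim\frac1N\log\int\exp(N\lambda)\,d\mu_N$ exists, is finite, and is differentiable along every line of continuous linear forms $\lambda$. Then $(\mu_N)$ satisfies a large deviation principle, and the rate function is the Legendre transform of this limit.

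*Proof of Theorem 1(c).* Equip $L^\infty[0,1]$ with the weak topology defined by continuous test functions. The profiles lie in the compact set $\{0\le\rho\le1\}$, which gives exponential tightness. The limit in the criterion is $F$, which is finite and convex. By part (b),
$$F[h]=\min_g\Big\{\int\log(1+eg)+A[g]\Big\},\qquad A[g]:=\sup_q\Big\{F_0[q]-\int qg\Big\},\tag{14}$$
where $A$ does not depend on $h$. Fixing $g=g_{h_0}$ in (14) gives an upper bound for $F$ which is smooth along lines and is attained at $h_0$. A convex function with such a bound is differentiable at $h_0$ along every line. The large deviation principle follows, with $I[\rho]=\sup_h\{\int h\rho-F[h]\}$.

Next, for every $g\in\mathcal G$,
$$\sup_h\int\big[h\rho-\log(1+eg)\big]=\int\Big[\rho\log\frac\rho g+(1-\rho)\log\frac{1-\rho}{1-g}\Big].\tag{15}$$
Indeed, the right integrand is the pointwise supremum of the left one. For the reverse inequality, maximize pointwise over $|h|\le M$, approximate the maximizer in $L^1$ by continuous functions, and let $M\to\infty$ by monotone convergence.

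Each $g_h$ has derivative bounded away from zero, so it makes (15) finite. We may therefore restrict (14) to those $g$ for which (15) is finite. Inserting (14) in the Legendre transform and exchanging the suprema over $h$ and $g$ gives the stated formula. ∎

### 4.5 The earlier formula and general reservoirs

Differentiating $1/g'=z+Q$ gives $(1+eg)\,g''=e\,(g')^2$, with $g(0)=0$ and $g(1)=1$. Proposition 9 is thus the Derrida–Lebowitz–Speer formula for the free energy, which is obtained here along the way.

Suppose finally that the reservoirs replace the contents of sites $1$ and $N$, at rates $1/\alpha$ and $1/\beta$, by fresh Bernoulli variables of means $n_a$ and $n_b$. Mark each content $0$ or $1$ according to whether it came from the left or the right reservoir (compare [AFG]). The marks evolve as the process studied above. Given the marks, the contents are independent, with means $n_a$ or $n_b$. The free energy is therefore
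$$\int\log(1+n_ae)+F\Big[\log\frac{1+n_be}{1+n_ae}\Big].$$
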